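\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ch}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Irr}{\mathrm{Irr}}
\DeclareMathOperator{\fix}{fix}

\begin{document}
\title{Short proofs of the EKR-module property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A transitive group has the EKR-module property when the characteristic vectors of its largest intersecting sets lie in the span of those of the cosets of point stabilizers. Li and Pantangi characterized this property by character sums, and applied their criterion to groups with a regular normal subgroup, to primitive groups of rank $3$ that are not almost simple, and to nilpotent groups of class $2$. In this article, we give short proofs of all four results. The arguments for the three families replace irreducible characters by one orthogonal projection, whose entries are never computed.
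\end{abstract}

\maketitle

\section{Introduction}

The theorem of Erd\H{o}s, Ko and Rado \cite{EKR} determines how large a family of pairwise intersecting $k$-subsets of an $n$-set can be. Frankl and Deza \cite{FD} found the analogous bound for permutations: a subset of $S_n$ whose members pairwise agree at some point has at most $(n-1)!$ elements. By the work of Cameron and Ku \cite{CK} and of Larose and Malvenuto \cite{LM}, only cosets of point stabilizers attain this bound. In other permutation groups both conclusions can fail, and Meagher \cite{M} introduced a linear-algebraic substitute for the second.

Throughout, $G$ is a finite group acting transitively on the left of a set $\Omega$, and $H=G_\omega$ is the stabilizer of a chosen point. A subset $S\subseteq G$ is \emph{intersecting} if $s^{-1}t$ has a fixed point whenever $s,t\in S$. It is a \emph{maximum} intersecting set if no intersecting set is larger. The \emph{canonical} intersecting sets are the sets $\{g\in G: g\alpha=\beta\}$ with $\alpha,\beta\in\Omega$, or equivalently, the sets $xHy$ with $x,y\in G$. In particular, a maximum intersecting set has at least $|H|$ elements. We write $\ch_S=\sum_{s\in S}s\in\mathbb{C}G$, and extend functions on $G$ linearly, so that $f(\ch_S)=\sum_{s\in S}f(s)$.

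\begin{definition}
The action has the \emph{EKR property} if its maximum intersecting sets have size $|H|$. It has the \emph{EKR-module property} if $\ch_S$ lies in the span of $\{\ch_{xHy}:x,y\in G\}$ for every maximum intersecting set $S$.
\end{definition}

\subsection{Main Results}
We prove the four main theorems of Li and Pantangi \cite[Theorems 1.5--1.7 and 1.9]{LP}. (Numbered references to \cite{LP} are to its arXiv version.) The first is a general criterion.

\begin{theorem}\label{criterion}
Put $C=\{\chi\in\Irr(G):\chi(\ch_H)=0\}$. The action of $G$ has the EKR-module property if and only if $\chi(\ch_S)=0$ for all $\chi\in C$ and all maximum intersecting sets $S$.
\end{theorem}

The other three supply families of examples.

\begin{theorem}\label{regular}
If $G$ has a regular normal subgroup, then it has the EKR-module property.
\end{theorem}

\begin{theorem}\label{rank3}
A primitive permutation group of rank $3$ that is not almost simple has the EKR-module property.
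\end{theorem}

\begin{theorem}\label{nilpotent}
Every transitive action of a nilpotent group of class $2$ has the EKR-module property.
\end{theorem}

In \cite{LP}, Theorem~\ref{criterion} comes from decomposing the span of the vectors $\ch_{xHy}$ into simple ideals, and the other theorems are deduced from it. For Theorem~\ref{rank3}, the authors list the irreducible characters of a wreath product by Clifford theory, describe its maximum intersecting sets, and evaluate three families of character sums. For Theorem~\ref{nilpotent}, they study the characters of a minimal counterexample, using the EKR property of nilpotent groups from \cite{BM}.

Here all four theorems follow from Lemma~\ref{test}, which says that it suffices to test a single class function. Theorems~\ref{regular} and~\ref{nilpotent} become two cases of one short lemma, which needs no induction and no earlier EKR result. For Theorem~\ref{rank3}, we average a maximum intersecting set under conjugation and count fixed points.

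The computation in \cite[\S5]{LP} is carried out for full wreath products $K\wr S_2$. Theorem~\ref{rank3} also concerns other groups in product action, such as the subgroup of $S_n\wr S_2$ ($n\geq5$) in which the two components have equal sign. Our argument treats all of them together. As in \cite{LP}, it starts from the known results on $2$-transitive groups and on the structure of rank $3$ groups, which are stated in \S\ref{product} and rest on the classification of finite simple groups. The other three proofs use only textbook facts.

\section{EKR-module property and a single class function.}\label{class}

Identity \eqref{norm} below is a version of the norm computation in \cite[Corollary 2.6]{LP} (see also \cite[\S2]{DMP}), where it is done for one irreducible representation at a time.

\begin{lemma}\label{test}
There is a real class function $q$ on $G$ such that:
\begin{enumerate}[{\rm(i)}]
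\item $q(\ch_{G_\alpha})=0$ for every $\alpha\in\Omega$;
\item if $q(\ch_S)=0$ for every maximum intersecting set $S$ containing $1$, then the action has the EKR-module property.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $\mathbb{R}G$ the inner product for which $G$ is an orthonormal basis. Let $\mathfrak{I}$ be the real span of the vectors $\ch_{xHy}$, and let $Q$ be the orthogonal projection onto $\mathfrak{I}^\perp$. Define $e$ and $q$ by applying $Q$ to the identity element of $G$:
\[
e=Q(1)=\sum_{g\in G}q(g)g.
\]
Then $q(\ch_S)=\langle e,\ch_S\rangle$ for every subset $S$, and (i) holds because $e\perp\mathfrak{I}$. Left and right multiplication by $g\in G$ are isometries preserving $\mathfrak{I}$, so they commute with $Q$. Hence $ge=Q(g)=eg$. It follows that $q$ is a class function, and that
\begin{equation}\label{norm}
\|Q(\ch_S)\|^2=\langle Q(\ch_S),\ch_S\rangle
=\sum_{s\in S}\langle se,\ch_S\rangle=\sum_{s\in S}q(\ch_{s^{-1}S}).
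\end{equation}
If $S$ is a maximum intersecting set and $s\in S$, then $s^{-1}S$ is a maximum intersecting set containing $1$. So the hypothesis of (ii) gives $Q(\ch_S)=0$, that is, $\ch_S\in\mathfrak{I}$.
\end{proof}

The character criterion follows quickly. It is not used in the later sections.

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $\rho$ be a representation affording $\chi\in\Irr(G)$. Suppose first that $\chi\in C$. Then $\rho(\ch_H)/|H|$ is an idempotent of trace zero, so it is zero, and $\chi$ vanishes on every $\ch_{xHy}=x\ch_Hy$. This proves that the condition is necessary.

Now suppose that $\chi\notin C$, so that $\rho(\ch_H)\neq0$. The element $e$ above is central, so $\rho(e)$ is a scalar by Schur's lemma. As $e\ch_H=Q(\ch_H)=0$, this scalar is zero, and therefore $\sum_g q(g)\chi(g)=0$. Thus the real class function $q$ is orthogonal to every irreducible character outside $C$, and is a linear combination of those in $C$. Sufficiency now follows from Lemma~\ref{test}(ii).
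\end{proof}

\section{Proofs of Theorems~\ref{regular} and~\ref{nilpotent}.}\label{semi}

In this section, we conjugate the elements of a maximum intersecting set into $H$ one at a time. For a regular normal subgroup, this idea is due to Meagher and Sin \cite[\S3]{MS}, and it is also used in \cite[\S4]{LP}. Our observation is that the subgroup supplying the conjugating elements need not be semiregular itself. (A subgroup is \emph{semiregular} if none of its non-identity elements fixes a point.)

\begin{lemma}\label{commutator}
Suppose that $G$ has a transitive subgroup $U$ and a semiregular subgroup $N$ with $[G,U]\leq N$. Then $G$ has the EKR and EKR-module properties.
\end{lemma}

\begin{proof}
Let $S$ be a maximum intersecting set containing $1$. Each $s\in S$ fixes a point, which we write as $u_s\omega$ with $u_s\in U$. Then
\[
h_s:=u_s^{-1}su_s=s[s,u_s]\in H\cap sN.
\]
If $h_s=h_t$, then $s^{-1}t$ lies in $N$ and fixes a point, so $s=t$. Since $|S|\geq|H|$, the map $s\mapsto h_s$ is a bijection from $S$ to $H$. It sends each element to a conjugate, so $q(\ch_S)=q(\ch_H)=0$, and Lemma~\ref{test} applies.
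\end{proof}

In both theorems we may replace $G$ by the permutation group it induces. Indeed, if $L$ is the kernel of the action and $S$ is intersecting, then so is $SL$. The maximum intersecting sets of $G$, like the canonical ones, are therefore the full preimages of those of $G/L$, and linear relations between characteristic vectors pull back to $G$.

\begin{proof}[Proof of Theorem~\ref{regular}]
In Lemma~\ref{commutator}, take both $U$ and $N$ to be the regular normal subgroup.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nilpotent}]
We may assume that $G$ is faithful and of class at most $2$. The fixed points of a central element form a $G$-invariant set, so $Z(G)$ is semiregular. In Lemma~\ref{commutator}, take $U=G$ and $N=Z(G)$.
\end{proof}

\section{EKR-module property for rank 3 groups in product action.}\label{product}

In this section, we prove Theorem~\ref{rank3}. We first state the results that we quote.

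\begin{enumerate}[(A)]
\item A finite $2$-transitive group has the EKR property \cite[Theorem 1.1]{MST} and the EKR-module property \cite[Theorem 1.3]{MS}, \cite{P}.

\item A finite primitive group $G$ of rank $3$ is almost simple, or is affine, or acts on $\Omega=\Delta^2$ in product action with $T\times T\trianglelefteq G\leq T_0\wr S_2$, where $T_0\leq\Sym(\Delta)$ is $2$-transitive with non-abelian simple socle $T$; see the introduction of \cite{LS}. Such a socle $T$ is itself $2$-transitive, unless $T=\mathrm{PSL}(2,8)$, $T_0=\mathrm{P\Gamma L}(2,8)$ and $|\Delta|=28$; see \cite[Table 7.4]{C} and \cite[\S4]{MS}.
\end{enumerate}

The note \cite{P} repairs the step of \cite{MS} that passes from the socle to an almost simple group. Theorem~\ref{rank3} does not depend on that step, since it needs (A) only for simple groups and for $\mathrm{P\Gamma L}(2,8)$.

We write $\fix(g)$ for the number of fixed points of a permutation $g$, and call $g$ a \emph{derangement} if $\fix(g)=0$. The next lemma is Jordan's counting argument applied to a coset; compare \cite[Lemma 4.2]{MS}.

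\begin{lemma}\label{jordan}
Let $K\leq\Sym(\Delta)$ be transitive, and let $a\in\Sym(\Delta)$. Then the mean of $\fix$ on $aK$ is $1$. If $K$ is $2$-transitive, then $aK$ contains a derangement.
\end{lemma}

\begin{proof}
Each point is fixed by exactly $|K|/|\Delta|$ elements of $aK$, which gives the mean. If $K$ is $2$-transitive, then some element of $aK$ fixes at least two points, so another must fix none.
\end{proof}

We call a function $f$ \emph{linear} on a subset $D\subseteq G$ if there are coefficients $c(\alpha,\beta)\in\mathbb{C}$ such that
\[
f(g)=\sum_{\alpha\in\Omega}c(\alpha,g\alpha)\qquad\text{for all } g\in D.
\]
The EKR-module property says precisely that the indicator function $\one_S$ of each maximum intersecting set is linear on the whole group.

\begin{lemma}\label{grid}
Let $K\leq\Sym(\Delta)$ be $2$-transitive, and let $K\times K\trianglelefteq G\leq\Sym(\Delta)\wr S_2$. Then the product action of $G$ on $\Omega=\Delta^2$ has the EKR-module property.
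\end{lemma}

\begin{proof}
Put $N=K\times K$ and $n=|\Delta|$. Let $S$ be a maximum intersecting set containing $1$, and define
\[
F(g)=\frac{1}{|N|}\sum_{k\in N}\one_S(kgk^{-1}).
\]
We will show that $F=\fix/n^2$. By Lemma~\ref{test} this suffices, since $q$ is a class function and so
\[
q(\ch_S)=\sum_{g\in G}q(g)F(g)=\frac{1}{n^2}\sum_{\alpha\in\Omega}q(\ch_{G_\alpha})=0.
\]
We work on one coset $D=xN$ at a time. It has the form $A\times B$ or $(A\times B)\pi$, where $A$ and $B$ are left cosets of $K$ in $\Sym(\Delta)$ and $\pi$ swaps the coordinates. Thus $(a,b)$ sends $(\alpha_1,\alpha_2)$ to $(a\alpha_1,b\alpha_2)$, while $(a,b)\pi$ sends it to $(a\alpha_2,b\alpha_1)$.

\smallskip
\emph{Step 1: $|S\cap D|=|N|/n^2$, and $\one_S$ is linear on $D$.}
The counting here is standard; see \cite{AM} for products, and \cite[\S4]{MS} or \cite[Lemma 5]{P} for cosets. The set $x^{-1}(S\cap D)\subseteq N$ is intersecting, and hence so are its two projections $X,Y\subseteq K$. By (A),
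\[
|S\cap D|\leq|X||Y|\leq(|K|/n)^2=|N|/n^2.
\]
This holds for every coset, and $|S|\geq|G|/n^2$, so equality holds throughout. Thus $S\cap D=x(X\times Y)$, where $X$ and $Y$ are maximum intersecting sets of $K$. By (A) again, $\one_X$ and $\one_Y$ are linear on $K$, say with coefficients $c_X$ and $c_Y$. Then $\one_{X\times Y}$ is linear on $N$, with coefficients $c'(\alpha,\beta)=c_X(\alpha_1,\beta_1)c_Y(\alpha_2,\beta_2)$. So $\one_S$ is linear on $D$, with coefficients $c(\alpha,\beta)=c'(\alpha,x^{-1}\beta)$.

\smallskip
\emph{Step 2: averaging the coefficients.}
Conjugation by $N$ preserves $D$, so $F$ is linear on $D$, with coefficients $\bar c(\alpha,\beta)=|N|^{-1}\sum_{k\in N}c(k\alpha,k\beta)$. As $K$ is $2$-transitive, $\bar c(\alpha,\beta)$ depends only on the set of coordinates in which $\alpha$ and $\beta$ agree. In terms of the Kronecker delta, there are therefore constants $c_0,\dots,c_3$ such that
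\[
\bar c(\alpha,\beta)=c_0+c_1\delta_{\alpha_1,\beta_1}+c_2\delta_{\alpha_2,\beta_2}+c_3\delta_{\alpha,\beta}.
\]
Put $E=F-c_3\fix$. Setting $\beta=g\alpha$ and summing over $\alpha$, we find for $g\in D$ that
\begin{equation}\label{error}
E(g)=\begin{cases}
c_0n^2+c_1n\fix(a)+c_2n\fix(b)&\text{if } g=(a,b),\\
c_0n^2+c_1n+c_2n&\text{if } g=(a,b)\pi.
\end{cases}
\end{equation}

\smallskip
\emph{Step 3: evaluating at derangements.}
Since $1\in S$, there is no derangement in $S$. Hence $F$, and with it $E$, vanishes at every derangement in $D$.

If $D=A\times B$, choose derangements $a_0\in A$ and $b_0\in B$ by Lemma~\ref{jordan}. For any $(a,b)\in D$, equation \eqref{error} gives
\[
E(a,b)=E(a,b_0)+E(a_0,b)-E(a_0,b_0)=0.
\]
If $D=(A\times B)\pi$, take any $a\in A$, and use Lemma~\ref{jordan} to find $b\in B$ such that $ab$ is a derangement. Then $(a,b)\pi$ is a derangement too, because a fixed point $(\alpha_1,\alpha_2)$ would satisfy $\alpha_1=a\alpha_2=ab\alpha_1$. By \eqref{error}, $E$ is constant on $D$, so it is zero there.

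In both cases $F=c_3\fix$ on $D$. The mean of $F$ on $D$ is $1/n^2$ by Step 1, and the mean of $\fix$ is $1$ by Lemma~\ref{jordan} applied to $N$. So $c_3=1/n^2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rank3}]
An affine group has a regular normal subgroup and is covered by Theorem~\ref{regular}. By (B), we may therefore assume that $T\times T\trianglelefteq G\leq T_0\wr S_2$. If $T$ is $2$-transitive, apply Lemma~\ref{grid} with $K=T$.

Otherwise $|\Delta|=28$, $|T|=2^3\cdot3^2\cdot7$ and $|T_0:T|=3$. As $G$ has rank $3$, the orbits of $H$ are the sets of points differing from $\omega$ in exactly $0$, $1$ and $2$ coordinates. The last of these has size $27^2=3^6$, so $9$ divides $|G:T\times T|$. The group $(T_0\wr S_2)/(T\times T)$ has order $18$, and its only subgroup of order $9$ is the image of $T_0\times T_0$. Hence $T_0\times T_0\trianglelefteq G$, and Lemma~\ref{grid} applies with $K=T_0$.
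\end{proof}

\end{document}
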